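# Dihedral rigidity in warped products without boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Wang–Xie dihedral rigidity theorem for radially convex polyhedral domains in warped products. We replace the boundary condition for the Dirac operator by an explicit potential that blows up on the faces. The proof needs no index theorem for singular spaces and no smooth approximation of the domain. It treats even and odd dimensions together.

## 1. Introduction

### The theorem

A *manifold with polyhedral boundary* is locally diffeomorphic to a convex polyhedron in $\mathbb R^n$ (see Remark 2 on convexity). Throughout, $M$ and $N$ are such manifolds. They are compact, connected, oriented, and of dimension $n\ge2$. "Face" means closed face of codimension one. We write $N^\circ$ for the interior of $N$, and $N_3$ for the union of its strata of codimension at least three.

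A *polytope map* $f:N\to M$ is Lipschitz, is smooth off $N_3$, and maps the codimension $k$ stratum into the codimension $k$ stratum for each $k$. The definition in [WX] has a further regularity condition, which we do not need. The map is *spin* if $TN\oplus f^*TM$ is spin.

Let $M$ be a domain in $(X\times I,\ g=dr^2+\varphi(r)^2h)$, and put $\psi=\varphi'/\varphi$. On a face, let $\nu$ be the outer unit normal, $A=\nabla^g\nu$ the shape operator, and $H=\operatorname{tr}A$. The domain is *radially convex* if on every face
$$\hat A:=A-\psi\langle\nu,\partial_r\rangle\ge0 .$$
Dihedral angles are denoted by $\theta$. Bars indicate the corresponding objects on $(N,\bar g)$.

**Theorem** ([WX, Theorem 1.3]). *Suppose that $M$ is radially convex, $\chi(M)\neq0$, $h$ has nonnegative curvature operator, and $\psi'\le0$. Let $f:(N,\bar g)\to(M,g)$ be a spin polytope map of nonzero degree with $\|df\|\le1$. Assume*
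$$\overline{\mathrm{Sc}}\ge \mathrm{Sc}\circ f,\qquad \bar H\ge H\circ f,\qquad \bar\theta\le\theta\circ f$$
*on $N$, on the faces, and on the codimension two stratum, respectively. Then:*

- *(i)–(iii) These three inequalities are equalities.*
- *(iv) Wherever two faces of $N$ meet, adjacent or not, their normals make the same angle as the normals of the corresponding faces of $M$.*
- *(I) If $\psi'<0$, then $\bar g=d\bar r^2+\varphi(\bar r)^2\bar h$ and $f_*\partial_{\bar r}=\partial_r$. Here $\bar r=r\circ f$, and $\bar h$ is a metric on the level sets of $\bar r$ that is invariant under the flow of $\partial_{\bar r}=\nabla\bar r$. If also $\mathrm{Ric}_h>0$, then $f$ is a local isometry.*
- *(II) If $x$ lies in a face $\bar F$ and $\hat A>0$ at $f(x)$, then $f|_{\bar F}$ is an isometry at $x$.*

Wang and Xie also assume $\varphi'\ge0$. We do not use this.

### Previous results

The problem goes back to Gromov [Gr]. Li [Li] treated certain polyhedra with minimal surfaces. For smooth boundaries there are results of Lott [Lo], Cecchini–Zeidler [CZ] and Chai–Wan [CW].

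The only proof of the full theorem that I know is the one in [WX]. It rests on the index theorem of Wang, Xie and Yu for manifolds with polyhedral boundary [WXY]. That theorem requires self-adjointness results for cone operators, followed by deformation and cutting-and-pasting arguments. A shorter account for three-dimensional Euclidean targets is in [WXY3].

A second method approximates the polytope by smooth domains and solves a boundary value problem on each. For metrics on a convex Euclidean polytope, this was done by Brendle [Br] for matching angles, by Brendle–Wang [BW] for acute angles, and by Bi [Bi] in general. Chai–Wan [CW] treated hyperbolic polytopes with matching angles. Bi's proof is the simplest I know without angle restrictions. It covers flat targets, and it requires estimates for the curvature of the rounded edges and for an interpolated Gauss map on them.

### What is new

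The contribution of this paper is the proof. We work on $N^\circ$ with a Dirac operator and a potential $V=\sum m_\alpha w_\alpha$. Here $m_\alpha\ge0$ blows up on the $\alpha$-th face, and $w_\alpha$ is a tilted copy of the corresponding normal of $M$. We compare $V$ with the gradient field $\nabla\Phi=\sum m_\alpha\bar\nu_\alpha$. The entire contribution of the corners to the Lichnerowicz formula is then
$$|V|^2-|\nabla\Phi|^2=\sum_{\alpha,\beta}m_\alpha m_\beta\big(\langle w_\alpha,w_\beta\rangle-\langle\bar\nu_\alpha,\bar\nu_\beta\rangle\big),\tag{1}$$
and the angle hypothesis makes it nonnegative. This replaces both the cone analysis and the geometry of rounded edges. The index is found by counting the zeros of a vector field.

Besides basic Sobolev and Fredholm theory, we use only the Lichnerowicz formula, the Poincaré–Hopf theorem, the spectrum of the harmonic oscillator, and Hardy's inequality.

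Several ingredients are borrowed, and we prove what we need of each.

- The connection $\hat\nabla$ and the bounded potential $Y$ come from [CZ, WX]; see also [CW].
- Lemma 1 rests on the estimate of Goette–Semmelmann [GS].
- The index count is Witten's localization [Wi].
- Weighted sums of normals appear in [Br]. The logarithmic deformation towards a transverse field near $N_3$ appears in [Bi]. Approximation by strict angle inequalities is used in [WXY].
- The polarization argument for (iv) is from [WX].
- Trading a boundary condition for a large mass is an old idea in physics [BM].

## 2. Setup

### The connection

On $TM$ we use the metric connection
$$\hat\nabla_\xi w=\nabla^g_\xi w-\psi\big(\langle w,\partial_r\rangle\xi-\langle w,\xi\rangle\partial_r\big).$$
Under the isometry $(a,v)\mapsto a\partial_r+v/\varphi$, it is the product connection on $\mathbb R\oplus TX$. Hence $\partial_r$ is parallel, and the curvature tensor $\hat R$ is that of the leaves $(X,\varphi^2h)$, extended by zero. Along a face, $\hat\nabla\nu=\hat A$.

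Give $W=f^*TM$ the pulled-back connection. We usually omit "$\circ f$", and we set
$$Y=\tfrac12\psi\,\partial_r\in\Gamma(W).$$

### Collars

Let $\bar F_\alpha$ be the faces of $N$, and let $F_\alpha$ be the face of $M$ containing $f(\bar F_\alpha)$. The angle hypothesis says that
$$|\nu_\alpha-\nu_\beta|\le|\bar\nu_\alpha-\bar\nu_\beta|\quad\text{on }(\bar F_\alpha\cap\bar F_\beta)\setminus N_3.\tag{2}$$

A partition of unity gives smooth vector fields $Z$ on $M$ and $\bar Z$ on $N$ with $\langle Z,\nu\rangle>1$ and $\langle\bar Z,\bar\nu\rangle>1$ on every face. By Sard's theorem, we may assume that the zeros of $Z$ are nondegenerate and are regular values of $f$. By Poincaré–Hopf their signs sum to $\chi(M)$. Therefore
$$\text{the zeros of }Z\circ f\text{ are nondegenerate, with signs summing to }\deg f\cdot\chi(M)\ne0.\tag{3}$$

The flow of $-\bar Z$ embeds $N$ in an open manifold, so we can extend the metric and the faces slightly. We do the same for $M$. Let $\rho_\alpha$ be the distance to the extension of $\bar F_\alpha$. It is smooth on a collar $\{0\le\rho_\alpha\le\varepsilon_0\}$ of $\bar F_\alpha$ in $N$.

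Extend the normal $\bar\nu_\alpha$ as $-\nabla\rho_\alpha$. Extend $\nu_\alpha$ by $\hat\nabla$-parallel transport along normal geodesics. For small $\varepsilon_0$, we have $\langle Z,\nu_\alpha\rangle\ge1$ and $\langle\bar Z,\bar\nu_\alpha\rangle\ge1$ on the collar. Write $|\cdot|_1$ for the sum of the singular values. Since $\hat A\ge0$,
$$\operatorname{div}\bar\nu_\alpha=\bar H\ \text{ on }\bar F_\alpha,\qquad |\hat\nabla\nu_\alpha|_1=\operatorname{tr}\hat A=H-2(n-1)\langle\nu_\alpha,Y\rangle\ \text{ on }F_\alpha.\tag{4}$$

If a face meets itself, its collar is only immersed. In that case $\alpha$ labels the sheets of the collars over a given point. Sums over $\alpha$ are still globally defined, and nothing below changes.

### Spinors

Let $E$ be the complex spinor bundle of $TN\oplus W$. It has rank $2^n$. It is a Lipschitz bundle, smooth off $N_3$. Since $df$ is bounded, so is the curvature of $E$, and so are its connection coefficients in frames induced by smooth frames of $TN$ and $TM$. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product.

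Let $c(v)$ be Clifford multiplication by $v\in TN$. Let $b(w)$ be $\sqrt{-1}$ times Clifford multiplication by $w\in W$. Then $c(v)$ is skew-adjoint, $b(w)$ is self-adjoint, and
$$c(v)^2=-|v|^2,\qquad b(w)^2=|w|^2,\qquad c(v)b(w)=-b(w)c(v).$$
Both are odd for the grading $E=E^+\oplus E^-$ defined by $\prod_i(-c(e_i)b(e_i'))$, where $(e_i)$ and $(e'_i)$ are positive orthonormal frames of $TN$ and $W$.

Let $D=\sum c(e_i)\nabla_{e_i}$. The Lichnerowicz formula [LM, II.8.17] reads
$$D^2=\nabla^*\nabla+\tfrac14\overline{\mathrm{Sc}}+K,\qquad K=\tfrac12\sum_{i<j,\ k<l}\langle\hat R(f_*e_i,f_*e_j)e'_l,e'_k\rangle\,c(e_i)c(e_j)b(e'_k)b(e'_l).$$

For a locally Lipschitz section $U$ of $W$ over $N^\circ$, put
$$[\nabla U]=\sum_i c(e_i)b(\nabla_{e_i}U).$$
By the singular value decomposition, this endomorphism has norm at most $|\nabla U|_1$. We have $D\,b(U)+b(U)D=[\nabla U]$. So, for $H^1$ sections $\sigma$ with compact support in $N^\circ$,
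$$\int|(D+b(U))\sigma|^2=\int|\nabla\sigma|^2+\big\langle\big(\tfrac14\overline{\mathrm{Sc}}+K+|U|^2+[\nabla U]\big)\sigma,\sigma\big\rangle.\tag{5}$$

Define
$$\mathcal R=\tfrac14\overline{\mathrm{Sc}}+K+n(n-1)|Y|^2-(n-1)[\nabla Y].$$
At a point of $N^\circ$, choose orthonormal bases with $f_*e_i=\mu_ie_i'$ and $0\le\mu_i\le1$. Put $\kappa_{ij}=\langle\hat R(e'_i,e'_j)e'_j,e'_i\rangle\ge0$.

**Lemma 1.** *For every spinor $s$ at this point,*
$$\langle\mathcal Rs,s\rangle\ge\tfrac14(\overline{\mathrm{Sc}}-\mathrm{Sc})|s|^2+\tfrac14\sum_{i<j}\kappa_{ij}(1-\mu_i^2\mu_j^2)|s|^2+\tfrac{n-1}2|\psi'|\big\langle s+c(\nabla\bar r)b(\partial_r)s,\,s\big\rangle .$$
*All three terms on the right are nonnegative.*

*Proof.* Put $x_{ij}=\mu_i\mu_jc(e_i)c(e_j)s$ and $y_{ij}=b(e_i')b(e_j')s$. The symmetric form
$$q(x,y)=\sum_{i<j,\ k<l}\langle\hat R(e'_i,e'_j)e'_l,e'_k\rangle\langle x_{ij},y_{kl}\rangle$$
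is nonnegative, because the curvature operator is. Hence
$$\langle Ks,s\rangle=-\tfrac12q(x,y)\ge-\tfrac14\big(q(x,x)+q(y,y)\big)=-\tfrac14\sum_{i<j}\kappa_{ij}(\mu_i^2\mu_j^2+1)|s|^2.$$
In the last step, the terms with exactly three distinct indices vanish by skew-adjointness. Those with four distinct indices cancel by the Bianchi identity. Now substitute
$$\mathrm{Sc}=2\sum_{i<j}\kappa_{ij}-n(n-1)\psi^2-2(n-1)\psi',\qquad[\nabla Y]=\tfrac12\psi'\,c(\nabla\bar r)b(\partial_r).$$
The last term in the lemma is nonnegative because $|\nabla\bar r|\le1$. ∎

## 3. Zero modes of a confining potential

Let $\rho=\operatorname{dist}(\cdot,\partial N)$, and let $\|\cdot\|$ denote the $L^2$ norm. Let $\mathcal H$ be the completion of $C_c^\infty(N^\circ,E)$ in the norm $\|\nabla\sigma\|+\|\rho^{-2}\sigma\|$. The inclusion $\mathcal H\subset L^2$ is compact: Rellich's theorem applies in the interior, and the weight controls the mass near $\partial N$.

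Call a locally Lipschitz section $U$ of $W|_{N^\circ}$ *confining* if, near $\partial N$,
$$C^{-1}\rho^{-2}\le|U|\le C\rho^{-2},\qquad|\nabla U|\le C\rho^{-3}.$$

**Lemma 2.** *Let $U$ be confining and smooth near its zeros. Suppose that the zeros are nondegenerate and that their signs have nonzero sum. Then for every bounded section $U'$ of $W$, there is a nonzero $\sigma\in\mathcal H$ with $(D+b(U+U'))\sigma=0$.*

*Proof.* Put $Q_T=D+Tb(U)$ for $T\ge1$.

*Step 1: $Q_T$ is self-adjoint on $\mathcal H$.* Near $\partial N$, the term $|U|^2$ dominates $|\nabla U|_1$. So by (5), the graph norm of $Q_T$ is equivalent to the norm of $\mathcal H$ on compactly supported sections.

It remains to show that $\sigma\in L^2$ and $Q_T\sigma\in L^2$ imply $\sigma\in\mathcal H$. By interior regularity, $\sigma\in H^1_{\rm loc}$. The sections $(\rho-t)_+\sigma$ have bounded graph norm as $t\downarrow0$. They are therefore bounded in $\mathcal H$, which gives $\sigma/\rho\in L^2$.

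The cutoffs $\zeta_t=\min\{1,(\rho/t-1)_+\}$ satisfy $|\nabla\zeta_t|\le2\rho^{-1}\mathbf 1_{\{\rho\le2t\}}$. Hence $\zeta_t\sigma\to\sigma$ in graph norm, and $\sigma\in\mathcal H$.

*Step 2: reduction to a model.* By Step 1, $Q_T$ has compact resolvent, and $Q_T:\mathcal H^+\to L^2(E^-)$ is Fredholm. Its index is independent of $T$ and is unchanged by the compact perturbation $b(U')$. The perturbed operator is still odd and self-adjoint, so it suffices to show that this index is nonzero.

The index is also unchanged when we deform $\bar g$, the connection on $W$, and $U$ within a compact subset of $N^\circ$. Here we identify the different metrics on $TN$ by positive square roots, so that $E$ stays fixed.

We may therefore assume the following in disjoint balls around the zeros $z_1,\dots,z_\ell$. The metric is Euclidean, $W$ has a parallel orthonormal frame $(e_i')$, and $U=\sum x_ie_i'$ in positively oriented coordinates. The orientation of $(e'_i)$ is then the sign of the zero. In such a ball,
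$$Q_T^2=-\Delta+T^2|x|^2+T\sum_ic(e_i)b(e_i').$$

The operators $c(e_i)b(e_i')$ are commuting self-adjoint involutions, and $c(e_i)$ reverses the sign of the $i$-th one only. So all $2^n$ joint eigenspaces are lines. Let $s_j$ span the line at $z_j$ on which they all equal $-1$. Its parity is the sign of $z_j$.

The oscillator $-\Delta+T^2|x|^2$ on $\mathbb R^n$ has spectrum $nT,(n+2)T,\dots$. Thus the model operator on $\mathbb R^n$ has kernel spanned by $e^{-T|x|^2/2}s_j$, and its other eigenvalues are at least $2T$.

*Step 3: counting.* Choose smooth functions with $\sum_{j=0}^\ell\chi_j^2=1$, where for $j\ge1$ the function $\chi_j$ is supported in the $j$-th ball and equals $1$ near $z_j$. Let $\mathcal L$ be the span of the sections $\chi_je^{-T|x|^2/2}s_j$, $j\ge1$. For large $T$, we have $\|Q_Tu\|\le\|u\|$ on $\mathcal L$.

Suppose that $\sigma\in\mathcal H$ is orthogonal to $\mathcal L$. Then $\|Q_T(\chi_j\sigma)\|^2\ge2T\|\chi_j\sigma\|^2$ for $j\ge1$, by Step 2. The same holds for $j=0$ and large $T$ by (5), since $|U|\ge C^{-1}\rho^{-2}$ on the support of $\chi_0$. We also have the pointwise identity
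$$\sum_j|Q_T(\chi_j\sigma)|^2=|Q_T\sigma|^2+\sum_j|\nabla\chi_j|^2|\sigma|^2 .$$
Hence $\|Q_T\sigma\|^2\ge(2T-C)\|\sigma\|^2$, with $C$ independent of $T$.

By min–max, for large $T$ the operator $Q_T^2$ has exactly $\dim\mathcal L^\pm$ eigenvalues in $[0,1]$ on sections of $E^\pm$. The nonzero ones are paired by $Q_T$. So the index is $\dim\mathcal L^+-\dim\mathcal L^-$, which is the sum of the signs of the zeros. ∎

## 4. The potential

From now on $\eta>0$ is small. Constants $C$ are independent of $\eta$ and of the number $\varepsilon$ chosen below. Put $\delta=\min\{1,\operatorname{dist}(\cdot,N_3)\}$, with $\delta=1$ if $N_3$ is empty.

Hypothesis (2) says nothing about faces that meet only in $N_3$. We obtain the inequality for all pairs by tilting the normals of $M$ towards $Z$.

**Lemma 3.** *There are Lipschitz unit sections $w_\alpha$ of $W$ on the collars, and a number $0<\varepsilon<\min\{\eta,\varepsilon_0\}$, such that on $\{\rho_\alpha<\varepsilon\}$:*

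- *(a) $\langle w_\alpha,Z\rangle\ge1$ and $|w_\alpha-\nu_\alpha|\le C\eta/\delta$;*
- *(b) $\langle w_\alpha,w_\beta\rangle\ge\langle\bar\nu_\alpha,\bar\nu_\beta\rangle$ wherever also $\rho_\beta<\varepsilon$;*
- *(c) $\operatorname{div}\bar\nu_\alpha-|\nabla w_\alpha|_1-2(n-1)\langle w_\alpha,Y\rangle\ge-C\eta/\delta$ almost everywhere.*

*Proof.* Distinct faces through a point have distinct normals. So we can fix $\Lambda\ge1$ with $2/(1+\Lambda)<|\bar\nu_\alpha-\bar\nu_\beta|$ on $\bar F_\alpha\cap\bar F_\beta$ for all $\alpha\ne\beta$. Set
$$\tau=\min\{\Lambda,\ \eta(1-\log\delta)\},\qquad w_\alpha=\frac{\nu_\alpha+\tau Z}{|\nu_\alpha+\tau Z|}.$$
The function $\tau$ is positive and Lipschitz, and equals $\Lambda$ near $N_3$. Both $\tau$ and $|\nabla\tau|$ are at most $\eta/\delta$. We use the inequalities
$$|\nu_\alpha+\tau Z|\ge1+\tau,\qquad\Big|\frac x{|x|}-\frac y{|y|}\Big|\le\frac{|x-y|}{\sqrt{|x||y|}}.$$

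(a) They give $|w_\alpha-\nu_\alpha|\le\tau|Z|$. Since $|Z|\ge1$ on the collar, we also have $\langle w_\alpha,Z\rangle\ge(1+\tau|Z|^2)/(1+\tau|Z|)\ge1$.

(b) On $\bar F_\alpha\cap\bar F_\beta$ with $\alpha\neq\beta$, they give
$$|w_\alpha-w_\beta|\le\frac{|\nu_\alpha-\nu_\beta|}{1+\tau}<|\bar\nu_\alpha-\bar\nu_\beta|.$$
The strict inequality follows from (2) off $N_3$, and from the choice of $\Lambda$ on $N_3$. By compactness, (b) holds for small $\varepsilon$.

(c) Since $\|df\|\le1$ and $|\nu_\alpha+\tau Z|\ge1$, differentiation gives $|\nabla w_\alpha|_1\le|\hat\nabla\nu_\alpha|_1\circ f+C\eta/\delta$. So, up to an error $C\eta/\delta$, the left side of (c) is at least
$$\operatorname{div}\bar\nu_\alpha-\big(|\hat\nabla\nu_\alpha|_1+2(n-1)\langle\nu_\alpha,Y\rangle\big)\circ f.$$
This function is continuous. By (4) it equals $\bar H-H\circ f\ge0$ on $\bar F_\alpha$. It is therefore at least $-\eta$ on $\{\rho_\alpha<\varepsilon\}$ for small $\varepsilon$. ∎

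With this $\varepsilon$, define
$$p(t)=\frac{(\varepsilon-t)_+^2}{\varepsilon t},\qquad m_\alpha=-p'(\rho_\alpha)=\Big(\frac{\varepsilon}{\rho_\alpha^2}-\frac1\varepsilon\Big)_+,\qquad k_\alpha=p''(\rho_\alpha)=\frac{2\varepsilon}{\rho_\alpha^3}\mathbf 1_{\{\rho_\alpha<\varepsilon\}}.$$
Then $\nabla m_\alpha=k_\alpha\bar\nu_\alpha$ and $0\le m_\alpha\le\varepsilon k_\alpha$. Extending by zero outside the collars, put
$$V=\sum m_\alpha w_\alpha,\qquad\Phi=\sum p(\rho_\alpha),\qquad m=\sum m_\alpha.$$
We have $\nabla\Phi=\sum m_\alpha\bar\nu_\alpha$. So (1) and Lemma 3(b) give
$$|V|\ge|\nabla\Phi|.\tag{6}$$

We use the weighted derivative
$$\tilde\nabla\sigma=e^{-\Phi}\nabla(e^\Phi\sigma)=\nabla\sigma+d\Phi\otimes\sigma.$$
The next lemma absorbs the error in Lemma 3(c).

**Lemma 4.** *For $\sigma\in\mathcal H$,*
$$\int\frac m\delta|\sigma|^2\le C\int\big(|\tilde\nabla\sigma|^2+|\sigma|^2\big).$$

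*Proof.* By density, we may assume $\sigma\in C_c^\infty(N^\circ,E)$. Integrate the divergence of $\delta^{-1}|\sigma|^2\bar Z$, and use $\langle\nabla\Phi,\bar Z\rangle\ge m$. This gives
$$2\int\frac m\delta|\sigma|^2\le\int\operatorname{div}(\delta^{-1}\bar Z)|\sigma|^2+\frac2\delta\langle\tilde\nabla_{\bar Z}\sigma,\sigma\rangle\le C\int\Big(\frac{|\sigma|^2}{\delta^2}+|\tilde\nabla\sigma|^2\Big).$$
It remains to prove $\|\sigma/\delta\|\le C(\|\tilde\nabla\sigma\|+\|\sigma\|)$. This is trivial away from $N_3$. By a fixed partition of unity, we may assume that $\sigma$ is supported in a small coordinate ball centred on $N_3$, in which $N$ is a convex cone. In particular $n\ge3$.

If the ball is small, there is an open set of unit vectors $v$, pointing into the cone, along which $\rho_\alpha$ increases for every face of the cone. For small $\varepsilon$, only these faces contribute to $\Phi$ in the ball. So $\Phi$ is nonincreasing along $x+tv$. Integrating the derivative of $e^\Phi\sigma$ along this ray gives
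$$|\sigma(x)|\le C\int_0^\infty|\tilde\nabla\sigma|(x+tv)\,dt.$$
Averaging over $v$, we get $|\sigma|\le Cu$, where $u=|x|^{1-n}*|\tilde\nabla\sigma|$ on $\mathbb R^n$. The Fourier transform of $|x|^{1-n}$ is a multiple of $|\xi|^{-1}$, so $\|\nabla u\|\le C\|\tilde\nabla\sigma\|$.

In the chart, $N_3$ lies in finitely many linear subspaces $\Pi$ of codimension three. For each of them, Hardy's inequality states that $\|u/\operatorname{dist}(\cdot,\Pi)\|\le2\|\nabla u\|$. Summing over $\Pi$ finishes the proof. ∎

## 5. The limiting spinor

**Proposition 5.** *There is a continuous, nowhere vanishing section $s$ of $E$ over $N$, smooth off $N_3$, such that*
$$\nabla_\xi s=-c(\xi)b(Y)s\quad\text{and}\quad\langle\mathcal Rs,s\rangle=0\quad\text{on }N\setminus N_3,\tag{7}$$
$$c(\bar\nu_\alpha)s=b(\nu_\alpha)s\quad\text{on each }\bar F_\alpha.\tag{8}$$

*Proof.* *Step 1: a zero mode.* By Lemma 3(a), $\langle V,Z\rangle\ge m$. Hence $C^{-1}m\le|V|\le m$. Near $\partial N$ we have $\rho=\min\rho_\alpha$, so $U=V+Z$ is confining for each fixed $\eta$.

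On the collars, $\langle U,Z\rangle\ge1$. Elsewhere $U=Z$. So the zeros of $U$ are those in (3). Lemma 2 with $U'=-Z-nY$ gives $\sigma=\sigma_\eta\in\mathcal H$ with
$$(D+b(V-nY))\sigma=0,\qquad\|\sigma\|=1.$$

*Step 2: the estimate.* Put
$$B_\alpha=c(\bar\nu_\alpha)-b(w_\alpha),\qquad P_\xi\sigma=\tilde\nabla_\xi\sigma+c(\xi)b(Y)\sigma.$$
Apply (5) with $V-(n-1)Y$ in place of $U$. Its left side is then $\int|Y|^2|\sigma|^2$. We substitute three identities into its right side:
$$\int|\nabla\sigma|^2=\int|\tilde\nabla\sigma|^2+(\Delta\Phi-|\nabla\Phi|^2)|\sigma|^2,$$
$$|\tilde\nabla\sigma|^2=|P\sigma|^2+n|Y|^2|\sigma|^2+2\sum m_\alpha\langle B_\alpha\sigma,b(Y)\sigma\rangle,$$
$$\Delta\Phi+[\nabla V]=\sum\Big(\tfrac12k_\alpha B_\alpha^*B_\alpha+m_\alpha\big(\operatorname{div}\bar\nu_\alpha+[\nabla w_\alpha]\big)\Big).$$
The first is an integration by parts. Like (5), it extends to $\mathcal H$ by density. The second follows by expanding $|P\sigma|^2$, since the equation for $\sigma$ says
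$$\sum c(e_i)\tilde\nabla_{e_i}\sigma=nb(Y)\sigma+\sum m_\alpha B_\alpha\sigma.$$
The third uses $\nabla m_\alpha=k_\alpha\bar\nu_\alpha$ and $B_\alpha^*B_\alpha=2+2c(\bar\nu_\alpha)b(w_\alpha)$.

The total coefficient of $|Y|^2$ is $n+(n-1)^2-1=n(n-1)$. We obtain
$$\begin{aligned}0={}&\int|P\sigma|^2+\langle\mathcal R\sigma,\sigma\rangle+\big(|V|^2-|\nabla\Phi|^2\big)|\sigma|^2\\&+\sum_\alpha\int\tfrac12k_\alpha|B_\alpha\sigma|^2+2m_\alpha\langle B_\alpha\sigma,b(Y)\sigma\rangle\\&+\sum_\alpha\int m_\alpha\big\langle\big(\operatorname{div}\bar\nu_\alpha+[\nabla w_\alpha]-2(n-1)\langle w_\alpha,Y\rangle\big)\sigma,\sigma\big\rangle.\end{aligned}$$

Each term in the first line is nonnegative, by Lemma 1 and (6). Since $m_\alpha\le\varepsilon k_\alpha$, the integrand in the second line is at least $\frac14k_\alpha|B_\alpha\sigma|^2-C\varepsilon m_\alpha|\sigma|^2$. By Lemma 3(c), the integrand in the third line is at least $-C\eta\,m_\alpha\delta^{-1}|\sigma|^2$.

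By Lemma 4, the errors total at most
$$C\eta\int\frac m\delta|\sigma|^2\le C\eta\big(\|\tilde\nabla\sigma\|^2+1\big)\le C\eta\big(\|P\sigma\|^2+1\big).$$
For small $\eta$ we absorb the term $\|P\sigma\|^2$ and conclude that
$$\int|P\sigma|^2+\langle\mathcal R\sigma,\sigma\rangle+\sum k_\alpha|B_\alpha\sigma|^2\le C\eta,\qquad\int|\tilde\nabla\sigma|^2+m|\sigma|^2\le C.\tag{9}$$

*Step 3: the limit $\eta\to0$.* On each compact subset of $N^\circ$, we have $\Phi=0$ for small $\eta$. So $\sigma_\eta$ is bounded in $H^1_{\rm loc}$. Moreover,
$$\big|\nabla|\sigma|^2\big|\le2|\sigma||\tilde\nabla\sigma|+2m|\sigma|^2.$$
By (9), $|\sigma_\eta|^2$ is bounded in $W^{1,1}(N)\subset L^{n/(n-1)}(N)$. Hence no mass escapes to the boundary. A subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2(N)$, to a section $s$ with $\|s\|=1$.

By (9), $s$ satisfies (7) on $N^\circ$, and so is smooth there. Along segments in a convex chart, the first equation of (7) is a linear ODE with bounded coefficients. By Gronwall's inequality and connectedness, $|s|$ is bounded above and below by positive constants, and $s$ is Lipschitz. Thus $s$ extends to $N$ without zeros. Differentiating the equation shows that $s$ is smooth up to the boundary off $N_3$.

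*Step 4: the boundary condition.* Near an interior point of $\bar F_\alpha$, and away from the other faces, take coordinates $(y,t)\in O\times[0,t_0)$ with $t=\rho_\alpha$. Put $u=B_\alpha e^\Phi\sigma_\eta$.

In this region $\nabla B_\alpha$ is bounded uniformly in $\eta$, and $0\le\Phi\le\frac12$ for $t\ge\varepsilon/2$. Also $k_\alpha\ge2\varepsilon^{-2}$ for $t<\varepsilon$. So (9) gives
$$\int_{t>\varepsilon/2}|\nabla u|^2\le C,\qquad\int_{\varepsilon/2<t<\varepsilon}|u|^2\le C\varepsilon^2.$$
Some slice with $\varepsilon/2<t<\varepsilon$ therefore has $\|u(\cdot,t)\|_{L^2(O)}\le C\sqrt\varepsilon$. Integrating in $t$ from that slice, we get $\|u(\cdot,t)\|_{L^2(O)}\le C\sqrt t$ for $t>\varepsilon$.

Let $\eta\to0$ and use Lemma 3(a). For almost every $t$,
$$\big\|\big(c(\bar\nu_\alpha)-b(\nu_\alpha)\big)s(\cdot,t)\big\|_{L^2(O)}\le C\sqrt t.$$
Since $s$ is continuous, (8) holds on the open face, and hence on $\bar F_\alpha$. ∎

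## 6. Proof of the theorem

Call a pair $(v,w)\in T_xN\oplus W_x$ *matched* if $c(v)s=b(w)s$ at $x$. The matched pairs form a linear subspace. Since $s(x)\ne0$, they satisfy $|v|=|w|$. By polarization, any two matched pairs satisfy $\langle v,v'\rangle=\langle w,w'\rangle$.

Suppose that $(v,w)$ is matched along a curve in $N\setminus N_3$ with tangent $\xi$. Differentiate $(c(v)-b(w))s=0$, using (7) and the commutator
$$\big[c(v)-b(w),\,c(\xi)b(Y)\big]=2\langle w,Y\rangle c(\xi)-2\langle v,\xi\rangle b(Y).$$
We find that
$$\big(\nabla_\xi v-\psi\langle w,\partial_r\rangle\xi,\ \ \nabla_\xi w-\psi\langle v,\xi\rangle\partial_r\big)\quad\text{is matched.}\tag{10}$$

**Proof of (i).** By (7), all three terms in Lemma 1 vanish. The first gives $\overline{\mathrm{Sc}}=\mathrm{Sc}\circ f$ on $N^\circ$, and hence on $N$.

**Proof of (iii) and (iv).** By (8), the pair $(\bar\nu_\alpha,\nu_\alpha)$ is matched on $\bar F_\alpha$. Hence $\langle\bar\nu_\alpha,\bar\nu_\beta\rangle=\langle\nu_\alpha,\nu_\beta\rangle$ at every point of $\bar F_\alpha\cap\bar F_\beta$.

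**Proof of (ii) and (II).** At an interior point of a face $\bar F$, put $L=d(f|_{\bar F})$ and $S=\bar A-\psi\langle\nu,\partial_r\rangle$. Apply (10) to $(\bar\nu,\nu)$. It shows that $(S\xi,\hat AL\xi)$ is matched for every $\xi$ tangent to $\bar F$. So $S$ and $\hat AL$ have the same singular values.

Let $(e_i')$ be an orthonormal eigenbasis of $\hat A$, with eigenvalues $\lambda_i\ge0$. Then
$$\operatorname{tr}S\le|S|_1=|\hat AL|_1\le\sum\lambda_i|L^*e'_i|\le\operatorname{tr}\hat A.$$
On the other hand, $\operatorname{tr}S-\operatorname{tr}\hat A=\bar H-H\circ f\ge0$. So equality holds throughout. This proves (ii), by continuity on the whole face.

If $\hat A>0$, equality forces $|L^*e_i'|=1$ for all $i$. Since $\|L\|\le1$, the map $L$ is an isometry. This proves (II) on the open face.

**Proof of (I).** Suppose $\psi'<0$. The vanishing of the third term in Lemma 1 gives $c(\nabla\bar r)b(\partial_r)s=-s$. Hence $|\nabla\bar r|=1$, and $(\nabla\bar r,\partial_r)$ is matched. From $\langle f_*\nabla\bar r,\partial_r\rangle=1$ and $\|df\|\le1$ we get $f_*\nabla\bar r=\partial_r$.

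Apply (10) to $(\nabla\bar r,\partial_r)$, and add $\psi\langle\nabla\bar r,\xi\rangle$ times this pair. The second component becomes zero, so the first does too. That is,
$$\operatorname{Hess}\bar r=\psi(\bar r)\,(\bar g-d\bar r^2).\tag{11}$$
The Lie derivative of $\bar g$ along $\nabla\bar r$ is $2\operatorname{Hess}\bar r$, and that of $d\bar r$ is zero. Thus $\bar h=\varphi(\bar r)^{-2}(\bar g-d\bar r^2)$ is invariant under the flow of $\nabla\bar r$. This is the asserted warped product form.

Now assume also $\mathrm{Ric}_h>0$, and suppose that some $\mu_i<1$. The vanishing of the second term in Lemma 1 gives $\kappa_{ij}=0$ for all $j$. But $\sum_j\kappa_{ij}$ is $\mathrm{Ric}_h$ evaluated on the $TX$-component of $e_i'$. So $e_i'=\pm\partial_r$. Then $1=|\nabla\bar r|=|(df)^*e_i'|=\mu_i$, a contradiction. Hence $f$ is a local isometry on $N^\circ$.

Finally, (I) and (II) extend to the remaining boundary points. A local isometry satisfies $\nabla df=0$. This equation and (11) express second derivatives in terms of lower ones. By induction, all derivatives are bounded in convex charts. So $\bar r$, $f$ or $f|_{\bar F}$, as the case may be, is smooth up to the boundary, and the identities persist by continuity. ∎

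## 7. Remarks

**Remark 1 (Gromov's conjecture).** Let $M$ be a convex Euclidean polytope, with $\varphi=1$. The condition $\|df\|\le1$ can then be arranged by scaling $\bar g$. Here $Y=0$, so $s$ is parallel, and the matched pairs form a parallel subbundle of $TN\oplus W$. Its projection to $W$ contains the constant normals of all faces of $M$, and these span $\mathbb R^n$. The subbundle is therefore the graph of a parallel isometry $W\to TN$ sending $\nu_\alpha$ to $\bar\nu_\alpha$. So $\bar g$ is flat, with totally geodesic faces. This recovers the theorem of [Bi].

**Remark 2 (convex corners).** The convention that dihedral angles are less than $\pi$ is an explicit hypothesis of [WXY], on which [WX] relies. The theorem fails without it.

On top of a cube, place a right prism over a square whose vertices lie in the interiors of the four top edges. Varying the inscribed square gives a family of nonconvex solids with constant dihedral angles. Near each point the family is trivialized by a vector field that preserves the strata and is smooth, or conical at a vertex. Patching these fields and integrating gives polytope maps of degree one between the solids. After rescaling the source, they satisfy $\|df\|\le1$. Yet the angle between a side of the cube and a side of the prism touching it varies, so (iv) fails.
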